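\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmlines}{Theorem~\ref{thm:lines}}
\newtheorem*{thmseq}{Theorem~\ref{thm:seq}}
\newtheorem*{thmnoise}{Theorem~\ref{thm:noise}}
\newtheorem*{thmvolume}{Theorem~\ref{thm:volume}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\adj}{\operatorname{adj}}
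\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\dev}[1]{\bigl|\,|#1|-|X|\,\bigr|}

\title{When is magnitude generically continuous?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katsumasa, Roff and Yoshinaga proved that magnitude preserves the limit of a generic line in Gromov--Hausdorff space, provided the limit has invertible similarity matrix, and they asked about generic sequences. We remove the invertibility hypothesis and answer their question in two senses. For Baire category, a generic limit is preserved exactly when the number of points stays bounded. For random noise of size $\sigma\ll\eps$, added to an $n$-point space within distance $\eps$ of the limit, the worst-case probability of an error greater than $\delta$ has exact order $\min\{1,n\eps^2/\sigma\delta\}$. This gives a necessary and sufficient condition for almost sure convergence. We also obtain a rate in Yoshinaga's approximate continuity theorem, and prove that approximate continuity is not uniform in the number of points.
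\end{abstract}

\maketitle

\section{Introduction}

Magnitude, introduced by Leinster \cite{Leinster}, measures the effective number of points in a metric space. The \emph{similarity matrix} of a finite metric space $X$ is $Z_X=(e^{-d(x,y)})_{x,y\in X}$, and a \emph{weighting} is a solution $v$ of $Z_Xv=\one$. When there is a weighting, we say that $X$ \emph{has magnitude}. Its magnitude $|X|$ is then the sum of the entries of $v$, which is the same for all weightings.

For use in data analysis, one would like $|Y|$ to be close to $|X|$ whenever $Y$ is close to $X$ in the Gromov--Hausdorff metric. Katsumasa, Roff and Yoshinaga showed that this fails at every $X$ \cite[Thm.~2.5]{KRY}. Their main theorem, extending work of Roff and Yoshinaga on the one-point space \cite{RY}, says that the failure is exceptional: if $Z_X$ is invertible, then $|Y_t|\to|X|$ for a dense open set of \emph{lines} $(Y_t)$ converging to $X$ \cite[Thm.~4.1]{KRY}. They asked whether such a theorem holds in a space of all sequences \cite[Question~1.1]{KRY}.

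The closest subsequent result is due to Yoshinaga \cite[Cor.~4.5]{Yoshinaga}. Again for invertible $Z_X$, he fixes the number of points collapsing to each point of $X$ and proves that magnitude is \emph{approximately continuous}: the spaces whose magnitude is far from $|X|$ have Lebesgue density zero at $X$. No rate is given, and he points out that the result is not uniform as the number of points grows. Other recent work restricts the class of spaces. Magnitude is continuous on spaces with nonnegative weightings \cite{Hiyoshi}, on finite subsets of $\ell_1^N$ \cite{KL}, and more generally on finite subsets of a finite-dimensional positive definite normed space \cite[Thm.~5.1]{Pendyala}; see also \cite{So}.

Here we allow arbitrary finite metric spaces and arbitrary sequences. We find that generic continuity never requires $Z_X$ to be invertible, but that it does require control of the number of points.

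\subsection*{Summary of results}

Our first result determines all $X$ for which the theorem on lines is true.

\begin{thmlines}
If $X$ has magnitude, then $|Y_t|=|X|+O(t)$ for a dense open set of lines to $X$. If not, then $|Y_t|$ tends to infinity in absolute value for a dense open set of lines to $X$.
\end{thmlines}

In \Cref{sec:spaces} we extend the topology on lines to sequences. We obtain Baire spaces $\mathcal S$, each specified by cluster sizes and by scales $\eps_k\to0$, which together contain a tail of every sequence converging to $X$. In these spaces the question of \cite{KRY} has the following answer.

\begin{thmseq}
Let $X$ have magnitude. If the numbers of points are bounded, then $|Y_k|=|X|+O(\eps_k)$ on a dense open subset of $\mathcal S$. If they are unbounded, then on a dense $G_\delta$ subset of $\mathcal S$ every real number is a subsequential limit of $(|Y_k|)$.
\end{thmseq}

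Measure gives a finer answer than category. Let $Y^\sigma$ be the metric space obtained by adding independent noise of size $\sigma$ to the distances in $Y$, as in \Cref{def:noise}. Our main result is a stability theorem that is sharp in all four parameters.

\begin{thmnoise}
Let $X$ have magnitude. There are constants $c,C,n_0>0$ such that, for $n\ge n_0$, $0<\eps\le c$, $0<\sigma\le c\eps$ and $\delta>0$,
\[
c\min\Bigl\{1,\frac{n\eps^2}{\sigma\delta}\Bigr\}\le \sup_Y\Prob\Bigl(\dev{Y^\sigma}>\delta\Bigr)\le C\,\frac{n\eps^2}{\sigma\delta}.
\]
The supremum is over spaces $Y$ with at most $n$ points and $d_\GH(X,Y)\le\eps$.
\end{thmnoise}

Consider, for instance, all sequences with $\#Y_k\le n_k$ and $d_\GH(X,Y_k)\le\eps_k$, where $n_k\ge n_0$, and add noise equal to a small fixed multiple of $\eps_k$. Then all these sequences have their magnitudes converge to $|X|$ almost surely if and only if $\sum n_k\eps_k<\infty$ (\Cref{cor:BC}).

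Finally we return to Lebesgue measure. Let $\Prob_{f,\eps}$ be the uniform distribution on the metrics for which a surjection $f\colon\{1,\dots,n\}\surj X$ has distortion at most $\eps$.

\begin{thmvolume}
If $X$ has magnitude, then $\Prob_{f,\eps}(\dev{Y}>\delta)\le C_Xn^2\eps/\delta$ for $\eps\le1$. For all two-point spaces $X$, with at most three exceptions, there is $\delta>0$ such that this probability does not tend to zero uniformly in $f$ as $\eps\to0$.
\end{thmvolume}

The noise model is in the spirit of smoothed analysis \cite{ST}. Our upper bound adapts the averaging over positive perturbations that underlies Wegner estimates \cite{Wegner}; related bounds for inverses of perturbed symmetric matrices appear in \cite{APSSS,FV}. Those bounds perturb the diagonal too, whereas the diagonal of a similarity matrix is fixed. The second half of \Cref{thm:volume} uses the results and the entropy method of Kozma, Meyerovitch, Peled and Samotij \cite{KMPS}.

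\subsection*{Open questions}

Unlike \Cref{thm:noise}, \Cref{thm:volume} does not identify the exact dependence on the number of points. We have no reason to think that the factor $n^2$ is optimal, or that the three exceptions occur.

\begin{question}
How fast must $\eps$ decrease with $n$ for $|Y|$ to converge to $|X|$ in $\Prob_{f,\eps}$-probability, for all $f$? Is any condition needed when $X$ is a point?
\end{question}

\section{Lines and sequences in Gromov--Hausdorff space}\label{sec:spaces}

Throughout, $X$ is a nonempty finite metric space with $m$ points. Let $\Met_n$ be the cone of metrics on $[n]=\{1,\dots,n\}$. We regard a metric both as a symmetric matrix and as a point $(d_e)$ of $\R^N$, where $N=\binom n2$ and $e$ runs over unordered pairs. We write $Y=([n],d)$ and $Z=(z_{ij})=Z_Y$. The matrix of ones is $J$, and $\|\cdot\|$ denotes the largest absolute value of an entry of a vector or matrix. Other norms carry subscripts.

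Two elementary facts will be used repeatedly. First, adding numbers from an interval $[s,2s]$, with $s>0$, to the off-diagonal entries of a pseudometric produces a metric. Second, the \emph{shifted} metric $d+t(J-I)$ has similarity matrix
\begin{equation}\label{eq:shift}
e^{-t}Z+(1-e^{-t})I.
\end{equation}

Given $f\colon[n]\surj X$, put $(f^*d_X)_{ij}=d_X(f(i),f(j))$. The \emph{distortion} of $f$ is $\|d-f^*d_X\|$, and it is at least $2d_\GH(X,Y)$. If $2d_\GH(X,Y)$ is smaller than every nonzero distance in $X$, then an optimal correspondence is the graph of a surjection, so equality holds for some $f$ \cite[Thm.~7.3.25]{BBI}.

The \emph{line} from $Y$ to $X$ along $f$ is the family of spaces $Y_t$, for $0<t\le1$, with metrics $f^*d_X+t(d-f^*d_X)$. The \emph{space of lines to $X$} is the disjoint union of cones $\Met_n$, one for each vector of fibre sizes of $f$, modulo relabelling \cite[Prop.~3.6]{KRY}. The quotient map is continuous and open. Thus two lines are close when their directions of approach are close, and we topologize sequences in the same way.

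\begin{definition}
Fix surjections $f_k\colon[n_k]\surj X$ and positive numbers $\eps_k\to0$. The associated \emph{space of sequences} $\mathcal S$ consists of all sequences of metrics $d_k\in\Met_{n_k}$ whose \emph{directions}
\[
c_k=(d_k-f_k^*d_X)/\eps_k
\]
satisfy $\sup_k\|c_k\|<\infty$. We give it the metric $\sup_k\|c_k-c_k'\|$, and write $Y_k=([n_k],d_k)$.
\end{definition}

Every member of $\mathcal S$ converges to $X$, and every sequence converging to $X$ has a tail in some such space. If $f_k=f$ for all $k$ and $\eps_k\le1$, then sampling lines at $t=\eps_k$ embeds $\Met_n$ isometrically in $\mathcal S$. The space $\mathcal S$ is cut out of a Banach space by closed conditions and countably many open conditions, so it is completely metrizable.

When $X$ has magnitude, we fix a weighting $v$ and put $\kappa=\|v\|_1$; note that $\kappa\ge1$. As in \cite{Yoshinaga}, we lift $v$ by choosing a section $\iota\colon X\to[n]$ of $f$ and setting $\tilde v=\sum_xv(x)e_{\iota(x)}$, where the $e_i$ are the standard basis vectors. We call $r=\one-Z\tilde v$ the \emph{residual}.

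\begin{lemma}\label{lem:residual}
If $f$ has distortion at most $\eps$, then $\|r\|\le\kappa\eps$. If moreover $Z$ is invertible and $w=Z^{-1}\one$, then
\[
|Y|-|X|=r\cdot w=r\cdot\tilde v+r^\top Z^{-1}r.
\]
\end{lemma}

\begin{proof}
We have $r_i=\sum_xv(x)(e^{-d_X(f(i),x)}-z_{i,\iota(x)})$, and $e^{-t}$ is $1$-Lipschitz for $t\ge0$. Also $r\cdot w=\one\cdot w-\tilde v\cdot\one$ and $w=\tilde v+Z^{-1}r$.
\end{proof}

\section{Generic limits are preserved exactly for bounded cardinality}\label{sec:category}

This section concerns genericity in the topological sense.

\begin{theorem}\label{thm:lines}
If $X$ has magnitude, then $|Y_t|=|X|+O(t)$ for a dense open set of lines to $X$. If not, then $|Y_t|$ tends to infinity in absolute value for a dense open set of lines to $X$.
\end{theorem}

\begin{theorem}\label{thm:seq}
Let $X$ have magnitude, and let $\mathcal S$ be a space of sequences.
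\begin{enumerate}
\item If $(n_k)$ is bounded, then $|Y_k|=|X|+O(\eps_k)$ on a dense open subset of $\mathcal S$.
\item If $(n_k)$ is unbounded, then on a dense $G_\delta$ subset of $\mathcal S$ every real number is a subsequential limit of $(|Y_k|)$.
\end{enumerate}
\end{theorem}

\begin{example}
Give the graph $K_{3,3}$ its path metric with edges of length $\log2$. The rows of the similarity matrix sum to $3$, so the magnitude is $2$. The vector equal to $1$ on one part and $-1$ on the other lies in the kernel. So this space is covered by our theorems, but not by \cite[Thm.~4.1]{KRY} or \cite[Cor.~4.5]{Yoshinaga}.
\end{example}

We first deduce both theorems from the next two propositions, and then prove the propositions.

\begin{proposition}\label{prop:direction}
For each $f\colon[n]\surj X$ there is a homogeneous polynomial $F_f$ on $\R^N$, with $F_f(J-I)\ne0$, having the following property. Let $Y_k$ have metric $f^*d_X+\eps_kc_k$, where $\eps_k\to0$, the $c_k$ are bounded, and $\inf_k|F_f(c_k)|>0$. Then $Z_{Y_k}$ is invertible for large $k$. If $X$ has magnitude then $|Y_k|=|X|+O(\eps_k)$, and otherwise $|Y_k|$ tends to infinity in absolute value.
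\end{proposition}

\begin{proposition}\label{prop:prescribe}
There are $C$ and $n_0$, depending only on $X$, with the following property. Let $n\ge n_0$, let $d\in\Met_n$, and suppose that $f\colon[n]\surj X$ has distortion at most $\eps\in(0,1]$. Then for every $s\in\R$ there is $d'\in\Met_n$ with magnitude $s$ and
\[
\|d'-d\|\le C\eps\sqrt{(\log n)/n}.
\]
\end{proposition}

\begin{proof}[Proof of \Cref{thm:lines}]
A line has constant direction $d-f^*d_X$. The condition $F_f(d-f^*d_X)\ne0$ defines a dense open subset of each cone $\Met_n$. The images of these subsets form a dense open set of lines, to which \Cref{prop:direction} applies.
\end{proof}

\begin{proof}[Proof of \Cref{thm:seq}]
(1) Only finitely many maps $f_k$ occur. Hence the set $U$ of sequences with $\inf_k|F_{f_k}(c_k)|>0$ is open, and \Cref{prop:direction} applies to its members. To see that $U$ is dense, fix a sequence and $\eta>0$. If $F=F_{f_k}$ has degree $D$, then $s\mapsto F(c_k+s(J-I))$ has degree $D$ and leading coefficient $F(J-I)$. Choose $s_k\in[0,\eta]$ at distance at least $\eta/(2D+2)$ from all its complex roots. Then
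\[
|F(c_k+s_k(J-I))|\ge|F(J-I)|\bigl(\eta/(2D+2)\bigr)^D.
\]
So shifting each $d_k$ by $\eps_ks_k$ gives a member of $U$ within distance $\eta$.

(2) For an open interval $A$ with rational endpoints and an integer $K$, let $U_{A,K}$ be the set of sequences such that, for some $k\ge K$, the matrix $Z_{Y_k}$ is invertible and $|Y_k|\in A$. This set is open. It is also dense. Given a sequence, choose $k\ge K$ with $n_k$ very large. By \Cref{prop:prescribe}, an arbitrarily small change in $c_k$ then puts $|Y_k|$ in $A$. A further small shift makes the similarity matrix invertible while keeping the magnitude in $A$, by \Cref{prop:direction} applied to the identity map of the new space and the direction $J-I$. By Baire's theorem, $\bigcap U_{A,K}$ is the required set.
\end{proof}

It remains to prove the propositions. Yoshinaga's linear-algebraic criterion \cite[\S3]{Yoshinaga} also rests on the leading behaviour of a determinant near a singular matrix. The observation that removes the invertibility hypothesis is that the shift $J-I$ is always a nondegenerate direction.

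\begin{proof}[Proof of \Cref{prop:direction}]
Let $Z_0=(e^{-d_X(f(i),f(j))})_{i,j}$, let $\mathcal K=\ker Z_0$, and let $P$ be the orthogonal projection onto $\mathcal K$. With $\circ$ denoting the entrywise product, put
\[
B(c)=P(Z_0\circ c)|_{\mathcal K}.
\]
Since $Z_0\circ(J-I)=Z_0-I$, we have $B(J-I)=-I$.

Suppose that $|\det B(c_k)|$ is bounded away from zero. (The determinant is $1$ if $\mathcal K=0$.) Write $Z_{Y_k}=Z_0-\eps_kZ_0\circ c_k+O(\eps_k^2)$ in blocks with respect to $\mathcal K^\perp\oplus\mathcal K$. The first diagonal block has an invertible limit, the off-diagonal blocks are $O(\eps_k)$, and the Schur complement is $-\eps_kB(c_k)+O(\eps_k^2)$. Thus $Z_{Y_k}$ is invertible for large $k$, and
\begin{equation}\label{eq:inverse}
Z_{Y_k}^{-1}=-\eps_k^{-1}B(c_k)^{-1}P+O(1).
\end{equation}
If $X$ has magnitude, take $F_f=\det B$. The residual is $O(\eps_k)$, so \Cref{lem:residual} and \eqref{eq:inverse} give $|Y_k|-|X|=O(\eps_k)$.

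If $X$ does not have magnitude, then $y=P\one$ is nonzero. Otherwise $\one$ would lie in the image of $Z_0$, and summing a preimage over the fibres of $f$ would give a weighting on $X$. Take $F_f=(\det B)\,y^\top(\adj B)y$, whose value at $J-I$ is $\pm\|y\|_2^2$. Both factors are bounded along $(c_k)$, so both are bounded away from zero. By \eqref{eq:inverse}, $\eps_k|Y_k|=-y^\top B(c_k)^{-1}y+O(\eps_k)$ is eventually bounded away from zero.
\end{proof}

\begin{proof}[Proof of \Cref{prop:prescribe}]
Let $\ell=\lfloor n/2m\rfloor$, and choose $\ell$ disjoint pairs $\{a_j,b_j\}$ in a largest fibre of $f$. Then $|z_{ia_j}-z_{ib_j}|\le2\eps$ for all $i,j$. By Hoeffding's inequality and a union bound, there are signs for which $y=\sum_j\pm(e_{a_j}-e_{b_j})$ satisfies $\|Zy\|\le2\eps\sqrt{2\ell\log4n}$.

Put $\beta=\eps\sqrt{(\log n)/n}$ and $\eta=A\beta$, with $A$ to be chosen. Let $Z'$ be the similarity matrix of $d+\eta(J-I)$. For large $n$ we have $\eta\le\eps$, and then \eqref{eq:shift} gives $\|Z'y\|\le C_1n\beta$ for an absolute constant $C_1$.

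For $\alpha,w\in\R^n$, let $E$ be the symmetric matrix with zero diagonal and off-diagonal entries $\alpha_iw_j+\alpha_jw_i$. Then $Ew=T_w\alpha$, where
\[
(T_w\alpha)_i=\alpha_i(\|w\|_2^2-2w_i^2)+w_i(\alpha\cdot w).
\]
For $w=y$ we find $y\cdot T_y\alpha=(4\ell-2)\,\alpha\cdot y$. Hence $|\alpha\cdot y|\le\|T_y\alpha\|$, and so $\|\alpha\|\le\|T_y\alpha\|/(\ell-1)$. In particular $T_y$ is invertible.

Now take $w=y+\tau se_1$ with $\tau>0$ small, and solve $T_w\alpha=\tau\one-Z'w$. Then $(Z'+E)(w/\tau)=\one$, and the entries of $w/\tau$ sum to $s$. As $\tau\to0$ we have $\alpha\to-T_y^{-1}Z'y$, so for small $\tau$,
\[
\|E\|\le3C_1n\beta/(\ell-1)\le C_2\beta.
\]
The entries of $Z'$ are at least $e^{-\diam X-2}$. For large $n$ we may therefore define $d'=-\log(Z'+E)$ entrywise, and $\|d'-d-\eta(J-I)\|\le C_3\beta$. Here $C_2$ and $C_3$ depend only on $X$. Choosing $A=3C_3$ puts the off-diagonal entries of $d'-d$ in $[2\eta/3,4\eta/3]$, so $d'$ is a metric.
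\end{proof}

\section{A sharp stability theorem under noise}\label{sec:noise}

We now fix a space $X$ that has magnitude. We also fix a log-concave $C^1$ probability density $\varphi$ on $\R$, supported in $[1,2]$, with $\int(\varphi')^2/\varphi<\infty$. One example is $2\sin^2\pi t$ on $[1,2]$. Constants in this section depend only on $X$ and $\varphi$.

\begin{definition}\label{def:noise}
For $Y=([n],d)$ and $\sigma>0$, let $Y^\sigma$ be the random metric space with distances $d_e+\sigma\xi_e$, where the $\xi_e$ are independent with density $\varphi$.
\end{definition}

The determinant of the similarity matrix is a nonzero polynomial in the $z_e$, so $Y^\sigma$ almost surely has magnitude.

\begin{theorem}\label{thm:noise}
There are constants $c,C,n_0>0$ such that, for $n\ge n_0$, $0<\eps\le c$, $0<\sigma\le c\eps$ and $\delta>0$,
\[
c\min\Bigl\{1,\frac{n\eps^2}{\sigma\delta}\Bigr\}\le \sup_Y\Prob\Bigl(\dev{Y^\sigma}>\delta\Bigr)\le C\,\frac{n\eps^2}{\sigma\delta}.
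\]
The supremum is over spaces $Y$ with at most $n$ points and $d_\GH(X,Y)\le\eps$.
\end{theorem}

\begin{corollary}\label{cor:BC}
Let $n_k,\eps_k,\sigma_k$ be as in \Cref{thm:noise}, with $\eps_k\to0$, and take the noise to be independent for different $k$. The following are equivalent.
\begin{enumerate}
\item For every sequence with $\#Y_k\le n_k$ and $d_\GH(X,Y_k)\le\eps_k$, we have $|Y_k^{\sigma_k}|\to|X|$ almost surely.
\item $\sum_kn_k\eps_k^2/\sigma_k<\infty$.
\end{enumerate}
For convergence in probability, the corresponding condition is $n_k\eps_k^2/\sigma_k\to0$.
\end{corollary}

\begin{proof}
Combine the upper bound with the first Borel--Cantelli lemma, and the lower bound for $\delta=1$ with the second. The last assertion is immediate from the two bounds.
\end{proof}

The two halves of \Cref{thm:noise} are Propositions~\ref{prop:upper} and~\ref{prop:lower}. The upper bound comes from showing that, when the error is large, its reciprocal changes quickly with the distances. For $n\ge2$, define functions of $d\in\R^N$ by
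\[
h=|Y|-|X|,\qquad u=1/h,\qquad \Gamma=\sum_e|\partial_eu|,
\]
where $\partial_e=\partial/\partial d_e$. The functions $h$ and $u$ are nonconstant rational functions of the $z_e$, so all three are defined almost everywhere. Differentiating $\one^\top Z^{-1}\one$ gives
\begin{equation}\label{eq:gradient}
\partial_{ij}h=2w_iw_jz_{ij}.
\end{equation}

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item Suppose that $f$ has distortion at most $\eps$, and put $\rho=\kappa\eps$. Almost everywhere on the set where $|u|\le1/(2\rho)$,
\[
1\le\rho|u|\,\|w\|_1\quad\text{and}\quad u^2\|w\|_1^2\le4e^{\diam X+\eps}\,\Gamma.
\]
\item For $a>0$, on almost every line parallel to the $d_e$-axis, the integral of $|\partial_eu|$ over the set where $|u|\le a$ is at most $4a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality follows from $h=r\cdot w$, and it gives $\|w\|_1\ge2$. The equation $(Zw)_i=1$ gives $|w_i|\le1+\sum_{j\ne i}|w_j|$, so $\|w\|\le(1+\|w\|_1)/2$. Therefore
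\[
\sum_{i\ne j}|w_iw_j|\ge\|w\|_1(\|w\|_1-\|w\|)\ge\|w\|_1^2/4.
\]
Now use \eqref{eq:gradient} and $z_{ij}\ge e^{-\diam X-\eps}$.

(2) The numerator and denominator of $u=\det Z/(\one^\top(\adj Z)\one-|X|\det Z)$ have degree at most two in $z_e$. So on the line, $u$ is constant or takes each value at most twice.
\end{proof}

This lemma alone would give the bound with $n^2$ in place of $n$. To gain the remaining factor, we move all the distances at once.

\begin{proposition}\label{prop:upper}
If $\eps$ is sufficiently small, $\sigma\le\eps$, and $Y$ has $n$ points with $d_\GH(X,Y)\le\eps$, then $\Prob(\dev{Y^\sigma}>\delta)\le Cn\eps^2/(\sigma\delta)$.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Choose $f$ with distortion at most $2\eps$ on $Y$, and hence at most $4\eps$ on $Y^\sigma$. From now on $d,Z,r,w,u$ refer to $Y^\sigma$. Put
\[
\rho=4\kappa\eps,\qquad a=1/\delta,\qquad b=1/(n\rho).
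\]
If $b<2a$, then $n\eps^2/(\sigma\delta)\ge1/(8\kappa)$ and there is nothing to prove. So assume $b\ge2a$. The $d_e$ are independent, with densities $\varphi_e\le C/\sigma$, so \Cref{lem:flux}(2) gives
\begin{equation}\label{eq:flux}
\E[\Gamma;\,|u|\le b]\le Cn^2b/\sigma.
\end{equation}

Consider the vector field $V$ on $\R^N$ with components
\[
V_{ij}=\tfrac12(r_i^2+r_j^2)-r_ir_j/z_{ij}.
\]
Along $V$, the matrix $Z$ changes by the rank-one matrix $rr^\top$, together with a rescaling of rows and columns that restores the diagonal. The formula vanishes for $i=j$, so \eqref{eq:gradient}, $Zw=\one$ and $r\cdot w=h$ give
\[
\partial_Vh=\sum_{i,j}w_iw_jz_{ij}V_{ij}=\sum_ir_i^2w_i-h^2.
\]
Thus $\partial_Vu=1-u^2\sum_ir_i^2w_i$. Where $|u|\le b$, \Cref{lem:flux}(1) yields
\begin{equation}\label{eq:speed}
|\partial_Vu-1|\le\rho^2u^2\|w\|_1\le\rho^3|u|^3\|w\|_1^2\le C\rho^3|u|\,\Gamma.
\end{equation}

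Let $\psi$ be the odd continuous function with $\psi(t)=t$ on $[0,a]$, linear on $[a,b]$, and zero on $[b,\infty)$. Then $|\psi|\le a$ and $|t\psi'(t)|\le2a$, while $\E\psi'(u)\ge\Prob(|u|<a)-2a/b$. By \eqref{eq:flux} and \eqref{eq:speed},
\begin{equation}\label{eq:test}
\Prob(|u|<a)\le2an\rho+Can\rho^2/\sigma+\E[\psi'(u)\partial_Vu].
\end{equation}

On almost every coordinate line, $u$ is rational in $z_e$. Since $\psi$ has compact support, $\psi(u)$ extends to a locally Lipschitz function on that line. Its derivative is integrable by \eqref{eq:flux}. We may therefore integrate by parts in each coordinate, obtaining
\[
\E[\psi'(u)\partial_Vu]=-\E\Bigl[\psi(u)\sum_eT_e\Bigr],\qquad T_e=\partial_eV_e+V_e\,\frac{\varphi_e'}{\varphi_e}.
\]
We have $|V_e|\le C\rho^2$ and $|\partial_eV_e|\le C\rho$, and $\E(\varphi_e'/\varphi_e)^2\le C/\sigma^2$. As $\sigma\le\rho$, it follows that $\E T_e^2\le C\rho^4/\sigma^2$.

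At most $mn$ pairs $e$ meet $\iota(X)$. Together they contribute at most $Cn\rho^2/\sigma$ to $\E|\sum T_e|$. Condition on the distances indexed by these pairs; this fixes $r$. Each remaining $T_e$ is then a function of $d_e$ alone, with mean $\int(V_e\varphi_e)'=0$. These terms are therefore pairwise orthogonal, and they contribute at most $C\sqrt N\rho^2/\sigma$. Substituting in \eqref{eq:test} gives $\Prob(|u|<a)\le Can\rho^2/\sigma$, as required.
\end{proof}

For the lower bound, we construct a space whose similarity matrix has one eigenvalue near zero, separated from the others by a gap that the noise cannot close.

\begin{proposition}\label{prop:lower}
There are $c,n_0>0$ such that, for $n,\eps,\sigma,\delta$ as in \Cref{thm:noise}, some $Y$ with at most $n$ points and $d_\GH(X,Y)\le\eps$ satisfies
\[
\Prob\bigl(\dev{Y^\sigma}>\delta\bigr)\ge c\min\{1,n\eps^2/(\sigma\delta)\}.
\]
\end{proposition}

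\begin{proof}
We will choose a small constant $\gamma$, then a small constant $\theta\le1/10$, and finally $n_0$ large and $c$ small.

\emph{Step 1: a matrix with a spectral gap.} Let $p=m+1$, and choose $\pi\colon[p]\surj X$ with $\pi(1)=\pi(2)$. The matrix $M_0=(Z_X(\pi(i),\pi(j)))_{i,j}$ annihilates $y=(e_1-e_2)/\sqrt2$. Let $R$ rotate $y$ towards $\one/\sqrt p$ through the angle $\gamma\eps$, fixing the orthogonal complement of these two vectors. Put
\[
M=e^{-\eps}R\bigl(M_0+\gamma\eps(I-yy^\top)\bigr)R^\top=e^{-\eps}M_0+O(\gamma\eps).
\]
For small $\eps$, the kernel of $M$ is spanned by $Ry$, and its other eigenvalues have absolute value at least $\gamma\eps/2$.

Let $q$ be the largest power of $5$ with $pq\le n$, so that $q>n/(5p)$. Let $Q=(\chi(s-t))_{s,t\in\mathbb F_q}$ be the Paley matrix, where $\chi$ is the quadratic character. It is symmetric with zero diagonal, $Q\one=0$, and $Q^2=qI-J$. Define
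\[
Z_*=M\otimes J+\gamma\eps\,I\otimes Q,\qquad g=\gamma\eps\sqrt q.
\]
The kernel of $Z_*$ is spanned by the unit vector $x_*=Ry\otimes\one/\sqrt q$, and
\[
\one\cdot x_*=\sqrt{pq}\,\sin(\gamma\eps)\ge g.
\]
All other eigenvalues have absolute value at least $g$. Let $k$ be the position of $0$ in the ordered list of eigenvalues. For $|\tau|\le\theta$, the matrix $Z_\tau=Z_*+\tau g\,I\otimes(J/q)$ has $k$th eigenvalue $\tau g$.

\emph{Step 2: a metric.} Let $f\colon[p]\times\mathbb F_q\surj X$ be induced by $\pi$. For $i\ne j$, define $d_\tau(i,j)$ by
\[
e^{-d_\tau(i,j)}\,\E e^{-\sigma\xi}=Z_\tau(i,j).
\]
Then $d_\tau(i,j)=(f^*d_X)_{ij}+\eps+O(\gamma\eps+\sigma)$. For small $\gamma$ and $c$, the error term is at most $\eps/4$, so $d_\tau$ is a metric. After noise is added, its similarity matrix is $Z=Z_\tau+\Lambda+W$. Here $\Lambda$ is diagonal with entries $O(\eps)$, and $W$ is symmetric, with zero diagonal and independent centred entries bounded by $\sigma$ above the diagonal. Such a matrix satisfies $\E\|W\|_\op\le C\sigma\sqrt{pq}$ \cite[\S4.4]{Vershynin}. For large $n_0$ and small $c$ we thus have
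\begin{equation}\label{eq:opnorm}
\E\|\Lambda+W\|_\op\le\theta g/10.
\end{equation}

Let $\lambda$ be the $k$th eigenvalue of $Z$. It is a $\sqrt2\sigma$-Lipschitz function of $(\xi_e)$ in the Euclidean norm. A log-concave density on $\R$ satisfies a Poincar\'e inequality \cite{Bobkov}, and its powers satisfy it with the same constant. Hence $\operatorname{Var}\lambda\le A^2\sigma^2$ for some $A=A(\varphi)\ge1$. We take $c$ so small that $5A\sigma\le\min\{\theta g,\eps/2,1/10\}$.

The mean $\E\lambda$ is continuous in $\tau$, and by \eqref{eq:opnorm} it is within $\theta g/10$ of $\tau g$. So we can fix $\tau$ with $\E\lambda=-2A\sigma$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have
\begin{equation}\label{eq:good}
-4A\sigma\le\lambda\le0\quad\text{and}\quad\|Z-Z_*\|_\op\le2\theta g.
\end{equation}

\emph{Step 3: shifting through a pole.} For $0\le t\le5A\sigma$, let $Y(t)$ have metric $d_\tau+t(J-I)$. With or without the noise, $f$ has distortion at most $2\eps$ on this space. In particular $d_\GH(X,Y(t))\le\eps$.

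Assume \eqref{eq:good}, and let $x$ be a unit eigenvector of $Z$ for $\lambda$. Since $\|Z_*x\|_2\le4\theta g$, we can choose its sign so that $\|x-x_*\|_2\le8\theta$. By \eqref{eq:shift}, the similarity matrix $Z(t)$ of $Y(t)^\sigma$ has the same eigenvectors as $Z$. The eigenvalue on $x$ is
\[
\lambda(t)=1-e^{-(t-t_0)},\qquad t_0=\log(1-\lambda)\in[0,4A\sigma],
\]
and the other eigenvalues have absolute value at least $e^{-t}(1-2\theta)g-t\ge g/2$.

The residual $r=\one-Z(t)\tilde v$ satisfies $\|r\|_2\le2\kappa\eps\sqrt{pq}=2\kappa\sqrt p\,g/\gamma$. Also $\|Z(t)x_*\|_2\le2\theta g+t\le3\theta g$. Consequently
\[
r\cdot x=\one\cdot x_*-\tilde v\cdot Z(t)x_*+r\cdot(x-x_*)\ge g\bigl(1-3\kappa\theta-16\kappa\sqrt p\,\theta/\gamma\bigr)\ge g/2
\]
for small $\theta$. Expanding the formula of \Cref{lem:residual} in eigenvectors, we obtain for $t>t_0$
\[
|Y(t)^\sigma|-|X|\ge\frac{g^2}{4\lambda(t)}-C'g,
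\]
where $C'$ depends only on $X$ and $\gamma$.

Suppose that $\delta\ge g^2/\sigma$. For small $c$ this implies $\delta\ge C'g$. Since $\lambda(t)\le t-t_0$, the error exceeds $\delta$ whenever $0<t-t_0<g^2/(8\delta)$. All such $t$ lie in $[0,5A\sigma]$. By Fubini's theorem, there is a deterministic $t$ with
\[
\Prob\bigl(\dev{Y(t)^\sigma}>\delta\bigr)\ge\frac12\cdot\frac{g^2/(8\delta)}{5A\sigma}=\frac{\gamma^2q\eps^2}{80A\sigma\delta}.
\]
For smaller $\delta$, use the space obtained for $\delta=g^2/\sigma$. This gives probability at least $1/(80A)$.
\end{proof}

\section{Approximate continuity has a rate, but is not uniform}\label{sec:volume}

For $f\colon[n]\surj X$, let $\Prob_{f,\eps}$ be normalized Lebesgue measure on
\[
K_f(\eps)=\{d\in\Met_n:\|d-f^*d_X\|\le\eps\}.
\]
For small $\eps$, these sets are the strata of the Gromov--Hausdorff ball of radius $\eps/2$ about $X$. Approximate continuity says that $\Prob_{f,\eps}(\dev Y>\delta)\to0$ as $\eps\to0$, for each $f$ and $\delta>0$. We call it \emph{uniform} at $X$ if, for each $\delta$, this convergence is uniform over all $n$ and $f$.

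\begin{theorem}\label{thm:volume}
\begin{enumerate}
\item If $X$ has magnitude, then for all $f\colon[n]\surj X$ and $\eps,\delta>0$,
\[
\Prob_{f,\eps}\bigl(\dev Y>\delta\bigr)\le16\kappa^2e^{\diam X+\eps}\,\frac{n^2\eps}{\delta}.
\]
\item Approximate continuity is uniform at no more than three two-point spaces, up to isometry.
\end{enumerate}
\end{theorem}

We will use a standard fact about convex bodies. Adding a segment of length $s$ in the $j$th coordinate direction increases the volume by $s$ times the volume of the projection $\pi_j$ along that direction. Adding such segments in turn, for $j$ in a set $S$, gives
\begin{equation}\label{eq:segments}
\vol(K+[0,s]^S)\ge\vol K+s\sum_{j\in S}\vol(\pi_jK).
\end{equation}

\begin{proof}[Proof of \Cref{thm:volume}(1)]
The claim is trivial if $n=1$ or $\delta<2\kappa\eps$, so assume otherwise. The convex set $K=K_f(\eps)$ contains the cube $\mathcal C=f^*d_X+[\eps/2,\eps]^N$, so $K+t\mathcal C\subseteq(1+t)K$ for $t>0$. Applying \eqref{eq:segments} and letting $t\to0$ gives $\sum_e\vol(\pi_eK)\le(2N/\eps)\vol K$. By \Cref{lem:flux}(2),
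\[
\E[\Gamma;\,|u|\le1/\delta]\le8N/(\eps\delta)\le4n^2/(\eps\delta).
\]
By \Cref{lem:flux}(1), we have $1\le4\kappa^2\eps^2e^{\diam X+\eps}\Gamma$ on this event.
\end{proof}

\begin{remark}
The order $\eps/\delta$ cannot be improved. Take $f$ as in \Cref{prop:lower} and $\sigma=c\eps$. The law of the noisy space constructed there is at most a constant multiple of $\Prob_{f,2\eps}$, with a constant depending on $n$ but not on $\eps$.
\end{remark}

For part (2), we place $n$ points near one point of $X$ and a single point near the other. Let $\mathcal M_n=\{D\in\Met_n:\|D\|\le2\}$ be the \emph{metric polytope}, and let $(D,g)$ be uniformly distributed on
\[
\mathcal P_n=\{(D,g)\in\mathcal M_n\times[-2,2]^n:|g_i-g_j|\le D_{ij}\text{ for }i\ne j\}.
\]
For $0<\eps\le1$, define
\[
G=\bigl((e^{-\eps D_{ij}})_{i,j}\bigr)^{-1},\qquad a_i=e^{-\eps g_i},\qquad \Theta=a^\top Ga.
\]
As before, we first prove the theorem assuming a proposition.

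\begin{proposition}\label{prop:theta}
There is an absolute constant $c_0>0$ such that, for all fixed $\eps$ and $L$, we have $\liminf_{n\to\infty}\Prob(|\Theta|>L)\ge c_0$.
\end{proposition}

\begin{proof}[Proof of \Cref{thm:volume}(2)]
Let $X_\ell$ be the two-point space with distance $\ell$, and put $x=e^\ell$, so that $|X_\ell|=2x/(1+x)$. For $3\eps\le\ell$, form $Y_\ell$ from $B=([n],\eps D)$ by adjoining a point at distance $\ell+\eps g_i$ from $i$. Then $Y_\ell$ has law $\Prob_{f,2\eps}$, where $f$ has fibres of sizes $n$ and $1$. Taking a Schur complement gives, almost surely,
\[
|Y_\ell|=|B|+\frac{(x-a^\top G\one)^2}{x^2-\Theta}.
\]
So $(x^2-\Theta)|Y_\ell|$ is a polynomial of degree at most two in $x$.

Fix four distinct values of $\ell$, and let $\Delta$ denote the third divided difference at the corresponding values $x_1,\dots,x_4$. Then
\[
\Theta\,\Delta\bigl[\,|Y_\ell|\,\bigr]=\Delta\bigl[x^2|Y_\ell|\bigr],\qquad\text{while}\qquad\Delta\bigl[\,|X_\ell|\,\bigr]=\frac2{\prod_j(1+x_j)}\ne0.
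\]
Hence there are $\delta,L>0$, independent of $n$ and $\eps$, such that $|\Theta|\le L$ whenever all four magnitudes $|Y_\ell|$ are within $\delta$ of the corresponding $|X_\ell|$. By \Cref{prop:theta}, for every small $\eps$ and all large $n$, one of the four errors exceeds $\delta$ with probability at least $c_0/5$. So approximate continuity cannot be uniform at all four spaces.
\end{proof}

To prove \Cref{prop:theta}, we show that $D$ is close to an array of independent entries, deduce that $G$ is large, and then use the randomness of $g$. The law of $D$ is not uniform on $\mathcal M_n$, so the first lemma is not a direct consequence of the theorems of \cite{KMPS}. Its proof follows the entropy argument outlined in \cite[\S1.1]{KMPS}.

\begin{lemma}\label{lem:iid}
The array $D$ can be coupled with a symmetric array $U$, having zero diagonal and independent entries uniform on $[1,2]$ above it, so that $\E\|D-U\|_\HS^2=o(n^2)$.
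\end{lemma}

\begin{proof}
The set $\mathcal P_n$ contains $[1,2]^N\times[0,1]^n$. So the density of $D$ is at most $4^n$, and its differential entropy satisfies $H(D)\ge-n\log4$. The law of $D$ is invariant under permutations of $[n]$.

Let $\mathcal F_k$ be generated by the distances involving at least one of the last $k$ points, and put $h_k=H(D_{12}\mid\mathcal F_k)$. These numbers are nonincreasing and at most $\log2$. The chain rule and subadditivity give
\[
H(D)\le\sum_{k=0}^{n-2}(n-k-1)h_k.
\]
Hence $h_{\lfloor\sqrt n\rfloor}\ge-o(1)$, and some $k<\sqrt n$ has $h_k\ge-o(1)$ and $h_k-h_{k+1}=o(1)$.

Exchanging the points $3$ and $n-k$ shows that, given $\mathcal F_k$, the mutual information between $D_{12}$ and $(D_{13},D_{23})$ is at most $h_k-h_{k+1}$. The same holds with the three distances permuted. Let $\nu_1,\nu_2,\nu_3$ be their conditional laws. By Pinsker's inequality, their conditional joint law is within expected total variation distance $o(1)$ of $\nu_1\otimes\nu_2\otimes\nu_3$.

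Take any subsequential limit in distribution of this random triple of measures on $[0,2]$. In the limit, the product is almost surely supported on triples satisfying the triangle inequalities. Also $\E\sum H(\nu_i)\ge0$, since entropy is upper semicontinuous and bounded above. Let $[\alpha_i,\beta_i]$ be the convex hull of the support of $\nu_i$. Then $\beta_1\le\alpha_2+\alpha_3$, and similarly for the other indices, so
\[
\sum(\beta_i-\alpha_i)\le\tfrac12\sum\beta_i\le3.
\]
It follows that $\sum H(\nu_i)\le\sum\log(\beta_i-\alpha_i)\le0$, with equality throughout only if each $\nu_i$ is uniform on $[1,2]$. Thus the law $\nu$ of $D_{12}$ converges weakly to that distribution, and $\limsup H(\nu)\le0$.

The relative entropy of $D$ with respect to $\nu^{\otimes N}$ is therefore $\mathcal H=NH(\nu)-H(D)=o(n^2)$. Marton's inequality \cite{Marton} couples $D$ with a sample from $\nu^{\otimes N}$ so that the expected number of differing coordinates is at most $\sqrt{N\mathcal H/2}=o(n^2)$. Finally, couple $\nu$ with the uniform distribution in each coordinate.
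\end{proof}

\begin{lemma}\label{lem:large}
For fixed $\eps$, the minimum of $\|G_{FF}\|_\HS$ over principal submatrices of size $\#F=\lfloor n/2\rfloor$ tends to infinity in probability.
\end{lemma}

\begin{proof}
Let $\Pi$ be the coordinate projection onto $F$, and put $\Sigma=2\Pi-I$. Write $A=G^{-1}/\sqrt n$ and $\varsigma^2=\operatorname{Var}(e^{-\eps U_{12}})$, and fix a small $\lambda>0$. We claim that the empirical spectral distributions of $A\pm\lambda\Sigma$ converge in probability, uniformly in $F$, to the measure $\mu_\lambda$ whose Stieltjes transform $s(z)$ satisfies
\begin{equation}\label{eq:pastur}
s\,(\lambda^2-\zeta^2)=\zeta,\qquad\zeta=z+\varsigma^2s.
\end{equation}

By \Cref{lem:iid} and the Hoffman--Wielandt inequality, we may replace $D$ by $U$. Then $A$ is a normalized Wigner matrix of variance $\varsigma^2$, up to a matrix of rank one and a scalar matrix tending to zero. For one choice of $F$, the claim is Pastur's theorem on a Wigner matrix plus a diagonal matrix \cite{Pastur}, with limiting diagonal distribution $\frac12(\delta_\lambda+\delta_{-\lambda})$. The expected spectral distribution is the same for all $F$. The integral of a fixed Lipschitz function against the spectral distribution deviates from its mean by a fixed amount with probability $e^{-\Omega(n^2)}$ \cite[Thm.~1.1]{GZ}. A union bound over $F$ proves the claim.

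At $\lambda=z=0$, the cubic \eqref{eq:pastur} has the simple roots $0$ and $\pm i/\varsigma$. For $\lambda=0$ and small $z$ in the upper half-plane, $s(z)$ is near $i/\varsigma$. By continuity, the same is true for small $\lambda$. So on a fixed neighbourhood of zero, $\mu_\lambda$ has a bounded density that is at least $1/(2\pi\varsigma)$.

As $t$ increases from $-2\lambda$ to $2\lambda$, the matrix $A-t\Pi$ passes from $A+\lambda\Sigma+\lambda I$ to $A-\lambda\Sigma-\lambda I$. Its number of negative eigenvalues therefore increases by
\[
n\bigl(\mu_\lambda[-\lambda,\lambda]-o(1)\bigr)\ge n\bigl(\lambda/(\pi\varsigma)-o(1)\bigr).
\]
For $t\ne0$, the nullity of $A-t\Pi$ is the multiplicity of $1/(t\sqrt n)$ as an eigenvalue of $G_{FF}$. So $G_{FF}$ has at least this many eigenvalues of absolute value at least $1/(2\lambda\sqrt n)$. Hence $\|G_{FF}\|_\HS^2\ge1/(4\pi\varsigma\lambda)-o(1)$, uniformly in $F$. Now let $\lambda\to0$.
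\end{proof}

\begin{proof}[Proof of \Cref{prop:theta}]
Given all other coordinates, $g_j$ is uniform on an interval $I_j$, and $\E(1/\operatorname{length}I_j)=\vol(\pi_j\mathcal P_n)/\vol\mathcal P_n$. Let $V(s)$ be the volume of the set defined by
\[
D\in\mathcal M_n,\qquad|g_i|\le2+s,\qquad|g_i-g_j|\le D_{ij}+s\quad(i\ne j).
\]
The function $\log V$ is concave by the Brunn--Minkowski inequality, and $V(0)\le4^n\vol\mathcal M_n$. By \cite[Thm.~1.3]{KMPS}, the least distance in a uniform element of $\mathcal M_n$ tends to be at least $1-o(1)$; in particular it exceeds $1/2$ with probability tending to one. For such $D$, every $g\in[0,1/4]^n$ is allowed at $s=-1/4$. So $V(-1/4)\ge\frac124^{-n}\vol\mathcal M_n$ for large $n$. Using \eqref{eq:segments} and concavity,
\[
\sum_j\E\frac1{\operatorname{length}I_j}\le(\log V)'(0+)\le4\log\frac{V(0)}{V(-1/4)}\le12n.
\]
Put $\eta=1/200$. The expected number of $j$ with $g_j$ within $2\eta$ of an endpoint of $I_j$ is at most $48\eta n<n/4$. So with probability at least $1/2$, at least $n/2$ indices do not have this property.

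Partition $\R^n$ into grid cubes of side $\eta$, and condition on $D$ and on the cube containing $g$. Call $j$ \emph{free} if every constraint involving $g_j$ holds throughout that cube. An index is free whenever $g_j$ is more than $2\eta$ from the endpoints of $I_j$. The free coordinates are conditionally independent of each other and of the remaining coordinates, and each is uniform on an interval of length $\eta$.

Suppose there are at least $n/2$ free indices, and let $F$ consist of the first $\lfloor n/2\rfloor$. Condition further on $g_j$ for $j\notin F$, and on $g_j$ modulo $\eta/3$ for $j\in F$. The $a_j$ with $j\in F$ are now independent. Each is uniform on three values in $[e^{-2\eps},e^{2\eps}]$, which form a geometric progression of ratio $e^{\eps\eta/3}$.

Put $b_j=a_j-\E a_j$, and let $b_j'$ be the component of $b_j^2$ orthogonal to $1$ and $b_j$. The variances of $b_j$ and $b_j'$ are bounded below by a positive number depending only on $\eps$. The functions $1$, $b_j$, $b_j'$ and $b_ib_j$ (for $i<j$) are orthogonal. In the expansion of $\Theta$, the coefficients of $b_j'$ and $b_ib_j$ are $G_{jj}$ and $2G_{ij}$. Hence, conditionally,
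\[
\E\Theta^2\ge c(\eps)\|G_{FF}\|_\HS^2.
\]
Now $\Theta$ is a sum of functions of at most two independent uniform three-valued variables. Hypercontractivity \cite[Thm.~10.21]{ODonnell} gives $\E\Theta^4\le C_0(\E\Theta^2)^2$ for an absolute constant $C_0$. By the Paley--Zygmund inequality, $\Theta^2\ge\frac14\E\Theta^2$ with conditional probability at least $9/(16C_0)$. Together with \Cref{lem:large}, this proves the proposition with $c_0=9/(32C_0)$.
\end{proof}

\end{document}
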